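\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\IIA}{\mathrm{IIA}}
\newcommand{\IIB}{\mathrm{IIB}}
\newcommand{\Nine}{\mathbb{R}^{8,1\vert\mathbf{16}+\mathbf{16}}}
\newcommand{\opsi}{\overline{\psi}}
\newcommand{\cyc}[1]{\mathfrak{L}\mathfrak{k}_{#1}/\mathbb{R}}

\begin{document}

\title{T-Duality of super $p$-brane cocycles from a single bispinor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fiorenza, Sati and
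Schreiber that the F1/D$p$-brane super $L_\infty$-cocycles of type IIA and
type IIB become isomorphic under double dimensional reduction to 9d.
We show that all eleven D-brane cochains are the homogeneous parts of
$(1-e^9)\,W$, for one explicit 9d cochain $W$. Hence both reductions are
given by $W$, and no comparison of individual branes is needed.
We then obtain the cocycle conditions of both theories from one equation
for $W$. The only Fierz identity that enters is the basic cubic one,
which we deduce from the expansion of a vector of $\R^8$ in an orthogonal basis.
\end{abstract}

\tableofcontents

\section{Introduction}

The Wess-Zumino couplings of strings and D-branes on flat superspace come
from invariant forms, that is, from cochains on the supersymmetry algebra.
In each of the two type II theories the string cochain $\mu_{F1}$ and the
D-brane cochains $\mu_{Dp}$ satisfy
\[
  d\mu_{F1}=0\,,\qquad d\mu_{Dp}=\mu_{F1}\wedge\mu_{D(p-2)}\,,
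\]
and so they form one super $L_\infty$-cocycle with values in rational twisted
K-theory. The two 10d supersymmetry algebras are central extensions of the same
9d algebra, which makes it possible to compare these cocycles. The main theorem of
Fiorenza, Sati and Schreiber \cite[Theorem 5.3]{FSS} states that their
reductions to 9d differ by the isomorphism of coefficients that exchanges two
first Chern classes. This is the infinitesimal form of topological T-duality.

\medskip
The proof in \cite{FSS} has three parts. That the cochains are cocycles is
reduced to a list of Fierz identities of increasing rank, quoted from
\cite{CAIB,Sakaguchi}. That their reductions are cocycles follows from a general
adjunction. That the reductions agree is checked by five Clifford algebra
computations, one for each of the branes D1, D3, D5, D7, D9.

\medskip
In the present article we replace all three parts by two formulas.
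Write the $32$ supersymmetries as a pair $x,y$ of real 9d spinors, let
$\langle-,-\rangle$ be the invariant pairing, and put
\[
  W:=2\,\big\langle y,\,(1-\gamma_0e^0)(1-\gamma_1e^1)\cdots(1-\gamma_8e^8)\,x\big\rangle\,.
\]
The first formula is
\begin{equation}\label{IntroOne}
  \mu_{D0}+\mu_{D1}+\cdots+\mu_{D10}=(1-e^9)\,W\,,
\end{equation}
where the even branes are those of type IIA and the odd ones those of type IIB.
Reduction records the two coefficients of a cochain with respect to $e^9$.
In either theory it therefore returns the components of $W$, and this is T-duality.
The second formula is
\begin{equation}\label{IntroTwo}
  (d-h)\,W=\langle y,y\rangle\,W+\langle x,x\rangle\,\widehat W\,,
\end{equation}
where $h$ is the 9d string cochain and $\widehat W$ is $W$ with each $e^a$ replaced
by $-e^a$. It holds because $d-h$ acts on the product in $W$ by one Clifford
multiplication from the left and one from the right, of which $y$ and $x$ are
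eigenvectors. The sum and the difference of $\langle y,y\rangle$ and
$\langle x,x\rangle$ are the two Chern classes, and the homogeneous parts of
\eqref{IntroTwo} are all the D-brane cocycle conditions.

\medskip
In section \ref{Susy} we fix the spinor conventions and prove the eigenvector
property. In section \ref{Reduction} we recall the definitions needed to state the
theorem. In section \ref{Cocycles} we prove \eqref{IntroOne} and \eqref{IntroTwo},
and in section \ref{TDuality} we read off the theorem (Theorem \ref{Main}).
We use the definitions of \cite{FSS}, with their signs and normalizations, but none
of its results. The one fact we quote is that the 9d Dirac matrices can be chosen real.

\medskip
\noindent{\bf Related literature.}
The theorem of \cite{FSS} is recast in terms of Fourier-Mukai transforms in
\cite{FSSb}. A revised account, which fills some gaps and treats higher tori, is
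given in \cite{GSS}. The tools used below have been known for a long time.
Generating functions in the matrix-valued form $\Gamma_ae^a$ for the Wess-Zumino
terms of all D-branes appear in \cite{APS}; see also \cite{CGNSW}.
T-duality of these terms is studied in \cite{KS}, and that of the RR-superforms in
\cite{BJ}. That T-duality acts on RR-bispinors by Clifford multiplication is
explained in \cite{Hassan}. Lemma \ref{ThreeSpinors} is the 9d form of the classical
``3-$\psi$'s rule'', see \cite[Theorem 10]{BH}.
Closest to our proof of \eqref{IntroTwo} is an observation from the study of
supersymmetric backgrounds: the bispinor of two 10d Majorana-Weyl spinors is
annihilated by an operator $\iota_K+\widetilde K\wedge$, where $K$ and $\widetilde K$
are formed from the sum and the difference of their null vectors
\cite[(2.5), (2.12), (2.45)]{Tomasiello}. What we add is to carry out that argument in 9d,
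where the operator is $d-h$ and the two eigenvalues supply the Chern classes,
and to derive the whole theorem from it and from \eqref{IntroOne}.

\section{Type II supersymmetry in 9d and 10d}\label{Susy}

We describe a super $L_\infty$-algebra $\mathfrak g$ by its Chevalley-Eilenberg
algebra $\CE(\mathfrak g)$. A homomorphism $\mathfrak g\to\mathfrak h$ is a map of
augmented dg-algebras $\CE(\mathfrak h)\to\CE(\mathfrak g)$. Elements of bidegrees
$(n,\epsilon)$ and $(n',\epsilon')$ in $\mathbb Z\times\mathbb Z/2$ commute up to the sign
$(-1)^{nn'+\epsilon\epsilon'}$. From now on we omit the symbol $\wedge$.
The letter $X$ stands for IIA or IIB, and $X'$ for the other one.
We call even integers \emph{of type IIA} and odd integers \emph{of type IIB}.

\begin{defn}[{\cite[Def. 2.6, 2.8, 2.10]{FSS}}]\label{Gammas}
Let $\eta=\mathrm{diag}(-1,1,\dots,1)$. Let $\gamma_0,\dots,\gamma_8$ be unitary matrices
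on $\mathbb C^{16}$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=-2\eta_{ab}$.
We let them act diagonally on $\mathbb C^{16}\oplus\mathbb C^{16}$, where they commute
with the block matrices
\[
  \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  \tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Put
\[
  \Gamma_a=\Gamma^X_a=\sigma\gamma_a\quad(a\le 8),\qquad
  \Gamma_9=\Gamma_9^{\IIA}=\tau\sigma,\qquad
  \Gamma_9^{\IIB}=\sigma,\qquad
  \Gamma_{10}=i\tau,
\]
and $\opsi=\psi^\dagger\Gamma_0$.
\end{defn}

\begin{remark}[Real coordinates]\label{Real}
The real Clifford algebra of the $\gamma_a$ is a sum of two copies of
$\mathrm{Mat}_{16}(\R)$ \cite[\S I.4]{LM}. So we may choose an orthonormal basis in which
the $\gamma_a$ are real, with $\gamma_0$ symmetric and $\gamma_1,\dots,\gamma_8$ skew.
Then $\langle u,z\rangle:=u^T\gamma_0z$ is a symmetric form on $\R^{16}$
for which every $\gamma_a$ is self-adjoint.

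The spinors $\psi=(x,iy)$ with $x,y\in\R^{16}$ form a real subspace that is preserved
by $i\Gamma_0,\dots,i\Gamma_{10}$. They are therefore the Majorana spinors
$\mathbf{32}$. (By Schur's lemma this real form is unique up to a phase, which
drops out of all bilinears.) Since $\opsi=(-iy^T\gamma_0,\;x^T\gamma_0)$,
for every real $16\times16$ matrix $M$ and every integer $k$ we have
\begin{equation}\label{Bilinears}
\begin{aligned}
  \opsi\,\sigma M\,\psi&=\langle y,My\rangle+\langle x,Mx\rangle\,,\\
  \opsi\,\tau\sigma M\,\psi&=\langle y,My\rangle-\langle x,Mx\rangle\,,\\
  \opsi\,i\tau^{k+1}M\,\psi&=\langle y,Mx\rangle+(-1)^k\langle x,My\rangle\,.
\end{aligned}
\end{equation}
\end{remark}

\begin{defn}\label{Minkowski}
The algebra $\CE(\Nine)$ is generated by $e^0,\dots,e^8$ in bidegree
$(1,\mathrm{even})$ and by the components of $x$ and $y$ in bidegree
$(1,\mathrm{odd})$, with $dx=dy=0$ and $de^a=\opsi\,\Gamma^a\psi$.
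The 10d algebras
\[
  \mathfrak g_{\IIA}=\R^{9,1\vert\mathbf{16}+\overline{\mathbf{16}}}\,,\qquad
  \mathfrak g_{\IIB}=\R^{9,1\vert\mathbf{16}+\mathbf{16}}
\]
are obtained by adjoining a generator $e^9$ in bidegree $(1,\mathrm{even})$ with
$de^9=c^X:=\opsi\,\Gamma_9^X\psi$.
\end{defn}

The components of $x$ and $y$ commute with each other, so spinor bilinears are ordinary
quadratic polynomials. They are closed and central. Writing
$v_x^a:=\langle x,\gamma^ax\rangle$ and $v_y^a:=\langle y,\gamma^ay\rangle$,
we get from \eqref{Bilinears}
\begin{equation}\label{Differentials}
  de^a=v_y^a+v_x^a\,,\qquad
  c^{\IIA}=\langle y,y\rangle-\langle x,x\rangle\,,\qquad
  c^{\IIB}=\langle y,y\rangle+\langle x,x\rangle\,.
\end{equation}
A repeated index $a$, once up and once down, is summed over $0,\dots,8$ unless we say otherwise.

\begin{lemma}\label{ThreeSpinors}
For every $x\in\R^{16}$, and hence as an identity of polynomials,
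\[
  v_x^a\,\gamma_ax=-\langle x,x\rangle\,x\,.
\]
\end{lemma}

\begin{proof}
The matrices $\gamma_1,\dots,\gamma_8$ exchange the two eigenspaces of $\gamma_0$,
which therefore have dimension $8$. If $u$ lies in one eigenspace, the eight
vectors $\gamma_ju$ lie in the other and satisfy
$\gamma_ju\cdot\gamma_lu=\delta_{jl}|u|^2$ for the Euclidean product.
For $u\neq0$ they are an orthogonal basis of it. So for all $z$ in that other eigenspace
\[
  \textstyle\sum_{j=1}^8(z\cdot\gamma_ju)\,\gamma_ju=|u|^2z\,.
\]
Now write $x=x_++x_-$ with $\gamma_0x_\pm=\pm x_\pm$. Then
$\langle x,x\rangle=|x_+|^2-|x_-|^2$, $v_x^0=-|x_+|^2-|x_-|^2$ and
$v_x^j=-2\,x_-\cdot\gamma_jx_+=2\,x_+\cdot\gamma_jx_-$. Hence
\[
\begin{aligned}
  v_x^a\gamma_ax
  &=-\big(|x_+|^2+|x_-|^2\big)(x_+-x_-)-2|x_+|^2x_-+2|x_-|^2x_+\\
  &=-\big(|x_+|^2-|x_-|^2\big)(x_++x_-)\,.\qedhere
\end{aligned}
\]
\end{proof}

\section{Double dimensional reduction of twisted K-theory}\label{Reduction}

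Here we recall the coefficients of the brane cocycles in 10d and in 9d, and the rule
that leads from the former to the latter. This section contains only definitions.

\begin{defn}[{\cite[Def. 3.3, Def. 4.6]{FSS}}]\label{Coefficients}
The $L_\infty$-algebras $\mathfrak k_{\IIA}=\mathfrak l(\mathrm{KU}/BU(1))$ and
$\mathfrak k_{\IIB}=\mathfrak l(\Sigma\mathrm{KU}/BU(1))$ are defined as follows.
The algebra $\CE(\mathfrak k_X)$ has a generator $h_3$ and a generator $\omega_n$
for each integer $n$ of type $X$, with
\[
  dh_3=0\,,\qquad d\omega_n=h_3\,\omega_{n-2}\,.
\]
Subscripts indicate degrees. The \emph{cyclification} $\cyc{X}$ has in addition a closed
generator $c_2$ and, for each old generator $z$, a copy $sz$ of one degree less.
With $s$ extended as a derivation and $d_0$ the old differential, it has
$dz=d_0z+c_2\,sz$ and $d(sz)=-s\,d_0z$.
\end{defn}

We name the copies $\omega_{n-1}:=s\omega_n$ and $\tilde c_2:=-sh_3$. Then
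$\CE(\cyc{X})$ has the generators $c_2$, $\tilde c_2$, $h_3$ and $\omega_n$ for all
$n\in\mathbb Z$, and the definition reads
\begin{equation}\label{Cyc}
  dc_2=d\tilde c_2=0\,,\quad dh_3=-c_2\tilde c_2\,,\quad
  d\omega_n=h_3\,\omega_{n-2}+
  \begin{cases}
    c_2\,\omega_{n-1}&n\text{ of type }X,\\
    \tilde c_2\,\omega_{n-1}&n\text{ of type }X'.
  \end{cases}
\end{equation}
Exchanging $c_2$ with $\tilde c_2$ and fixing the other generators turns these equations
for $X$ into those for $X'$. This defines the \emph{T-duality isomorphism}
\[
  \phi_T\;:\;\cyc{\IIA}\overset{\simeq}{\longrightarrow}\cyc{\IIB}\,.
\]

\begin{defn}[{\cite[\S 3]{FSS}}]\label{Red}
Let $\mu:\mathfrak g_X\to\mathfrak k_X$ be a homomorphism. For each generator $z$ of
$\CE(\mathfrak k_X)$ write $\mu^*z=\alpha-e^9\beta$, with unique
$\alpha,\beta\in\CE(\Nine)$. The \emph{double dimensional reduction}
$\mathfrak L(\mu)/\R$ is given dually by
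\[
  z\mapsto\alpha\,,\qquad sz\mapsto\beta\,,\qquad c_2\mapsto c^X\,.
\]
\end{defn}

For the brane cocycles we will see directly that this assignment respects the differentials.

\section{The brane supercocycles and their generating function}\label{Cocycles}

We now write the brane cochains of both theories in one formula and prove
\eqref{IntroOne} and \eqref{IntroTwo}. For an index set $I=\{a_1<\dots<a_p\}$ put
$e^I=e^{a_1}\cdots e^{a_p}$ and $\Gamma^X_I=\Gamma^X_{a_1}\cdots\Gamma^X_{a_p}$,
and define $\gamma_I$ and $\Gamma_I$ in the same way.

\begin{defn}[{\cite[Def. 4.7, Def. 4.9]{FSS}}]\label{Branes}
For $p\equiv0,1,2,3\pmod 4$ let $K_p$ be $\Gamma_{10}$, $i\Gamma_9$, $i$,
$\Gamma_9\Gamma_{10}$, respectively. In terms of Definition \ref{Gammas} this is
\begin{equation}\label{K}
  K_p=i\,(-\sigma)^p\,\tau^{\lfloor p/2\rfloor+1}\,.
\end{equation}
The string cochain, and the D$p$-brane cochain for an integer $p$ of type $X$,
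are the following elements of $\CE(\mathfrak g_X)$:
\[
  \mu_{F1}^X:=\sum_{a=0}^9\big(\opsi\,i\Gamma^X_a\Gamma_{10}\,\psi\big)\,e^a\,,\qquad
  \mu_{Dp}:=\sum_{I\subset\{0,\dots,9\},\;|I|=p}\big(\opsi\,\Gamma^X_IK_p\,\psi\big)\,e^I\,.
\]
Empty sums are zero, so $\mu_{Dp}=0$ unless $0\le p\le10$.
We write $h$ and $w_p$ for the same sums with the index $9$ omitted.
These lie in $\CE(\Nine)$, and $h$ does not depend on $X$.
\end{defn}

The sum over increasing indices replaces the factor $1/p!$ of \cite{FSS}.
Since $\Gamma_9^{\IIB}$ commutes with $\Gamma_0,\dots,\Gamma_8$, the symbol
$\Gamma^{\IIB}_{a_1\cdots a_p}$ of \cite{FSS} has to be read as the skew-symmetric extension
of the ordered product. This is how it is used in the proof of \cite[Theorem 5.3]{FSS}.

\medskip
The following statement is the entire comparison of the two theories.

\begin{prop}\label{Split}
For both $X$ and all $p\in\mathbb Z$,
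\[
  \mu_{F1}^X=h+e^9\,c^{X'}\,,\qquad \mu_{Dp}=w_p-e^9\,w_{p-1}\,.
\]
\end{prop}

\begin{proof}
From $\sigma\tau=-\tau\sigma$, $\sigma^2=\tau^2=1$ and \eqref{K} we get
\[
  i\,\Gamma_9^X\Gamma_{10}=\Gamma_9^{X'}\,,\qquad
  \Gamma_9^XK_p=(-1)^pK_{p-1}\quad\text{for $p$ of type $X$}.
\]
The first relation gives the first claim. For $I=J\cup\{9\}$ with $|J|=p-1$,
the second gives $\Gamma^X_IK_p=(-1)^p\,\Gamma_JK_{p-1}$, while
$e^I=(-1)^{p-1}e^9e^J$. So the terms of $\mu_{Dp}$ containing $e^9$ add up to
$-e^9w_{p-1}$.
\end{proof}

It remains to differentiate $h$ and $w_p$. Consider the matrices
\[
  E:=\prod_{a=0}^8(1-\gamma_ae^a)\,,\qquad \widehat E:=\prod_{a=0}^8(1+\gamma_ae^a)
\]
with entries in the exterior algebra on $e^0,\dots,e^8$. There is no sum inside the
factors. The factors commute, because distinct $\gamma$'s and distinct $e$'s both
anticommute. We pair such matrices with spinors by the rule
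$\langle y,Me^Jx\rangle:=\langle y,Mx\rangle\,e^J$, and we put $e_a=\eta_{ab}e^b$.

\begin{prop}\label{Generating}
We have $h=(v_y^a-v_x^a)\,e_a$ and
\[
  W:=\sum_pw_p=2\,\langle y,Ex\rangle\,,\qquad
  \widehat W:=\sum_p(-1)^pw_p=2\,\langle y,\widehat Ex\rangle\,.
\]
\end{prop}

\begin{proof}
For $h$ use $i\Gamma_a\Gamma_{10}=\tau\sigma\gamma_a$ and \eqref{Bilinears}.
Next let $J\subset\{0,\dots,8\}$ have $p$ elements and put $k=\lfloor p/2\rfloor$.
By \eqref{K}, $\Gamma_JK_p=(-1)^p\,i\tau^{k+1}\gamma_J$.
The adjoint of $\gamma_J$ is the reversed product, which is
$(-1)^{p(p-1)/2}\gamma_J=(-1)^k\gamma_J$. So the two terms in the last line of
\eqref{Bilinears} are equal, and
$\opsi\,\Gamma_JK_p\,\psi=2(-1)^p\langle y,\gamma_Jx\rangle$.
Finally, $E=\sum_J(-1)^{|J|}\gamma_Je^J$ and $\widehat E=\sum_J\gamma_Je^J$.
\end{proof}

Propositions \ref{Split} and \ref{Generating} together are formula \eqref{IntroOne}.

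\begin{prop}\label{Bianchi}
We have $dh=-c^{\IIA}c^{\IIB}$, and for every integer $p$, of type $X$ say,
\[
  dw_p=h\,w_{p-2}+c^X\,w_{p-1}\,.
\]
\end{prop}

\begin{proof}
Pairing Lemma \ref{ThreeSpinors} with $x$ gives
$\eta_{ab}v_x^av_x^b=-\langle x,x\rangle^2$, and likewise for $y$. So by
\eqref{Differentials}
\[
  dh=\eta_{ab}(v_y^a-v_x^a)(v_y^b+v_x^b)
    =\langle x,x\rangle^2-\langle y,y\rangle^2=-c^{\IIA}c^{\IIB}\,.
\]
Let $\partial_a$ be the left derivative with respect to $e^a$. On $W$ the differential
acts as $(v_y^a+v_x^a)\,\partial_a$, so
\begin{equation}\label{LeftRight}
  (d-h)\,W=v_y^a\,(\partial_a-e_a)\,W+v_x^a\,(\partial_a+e_a)\,W\,.
\end{equation}
Fix $a$, with no summation, and write $E=(1-\gamma_ae^a)F$ and
$\widehat E=(1+\gamma_ae^a)\widehat F$. Since $F$ involves neither $e^a$ nor $\gamma_a$, we have
$\partial_aE=-\gamma_aF$, $\;e_aE=e_aF$ and $\widehat F\gamma_a=\gamma_aF$.
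With $\gamma_a^2=-\eta_{aa}$ this gives
\[
  \gamma_aE=\gamma_aF+e_aF=-(\partial_a-e_a)E\,,\qquad
  \widehat E\gamma_a=\gamma_aF-e_aF=-(\partial_a+e_a)E\,.
\]
Insert this in \eqref{LeftRight}, use that $\gamma_a$ is self-adjoint, and apply
Lemma \ref{ThreeSpinors} to $y$ and to $x$:
\[
  (d-h)\,W
  =-2\,\big\langle v_y^a\gamma_ay,\;Ex\big\rangle
   -2\,\big\langle y,\;\widehat E\,v_x^a\gamma_ax\big\rangle
  =\langle y,y\rangle\,W+\langle x,x\rangle\,\widehat W\,.
\]
This is \eqref{IntroTwo}. Its part of degree $p-1$ in the $e^a$ is
\[
  dw_p-h\,w_{p-2}=\big(\langle y,y\rangle-(-1)^p\langle x,x\rangle\big)\,w_{p-1}\,,
\]
and the factor on the right is $c^X$ by \eqref{Differentials}.
\end{proof}

\section{T-Duality of the reduced supercocycles}\label{TDuality}

We can now state and prove \cite[Theorem 5.3]{FSS}, including the assertion that
the arrows in it are homomorphisms.

\begin{theorem}\label{Main}
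{\bf (i)} For $X=\IIA$ and $X=\IIB$, the assignment $h_3\mapsto\mu_{F1}^X$,
$\omega_{p+2}\mapsto\mu_{Dp}$ (for $p$ of type $X$) is a homomorphism of super
$L_\infty$-algebras $\mu^X:\mathfrak g_X\to\mathfrak k_X$.

\smallskip\noindent
{\bf (ii)} The double dimensional reductions of $\mu^{\IIA}$ and $\mu^{\IIB}$ are
homomorphisms, and the following diagram commutes:
\[
\xymatrix@C=7em@R=3.2em{
  & b\R & \cyc{\IIB}\ar[l]_-{c_2}
  \\
  \Nine
  \ar[ur]^-{c^{\IIB}}
  \ar[dr]_-{c^{\IIA}}
  \ar[urr]_-{\quad\mathfrak L(\mu^{\IIB})/\R}
  \ar[drr]^-{\quad\mathfrak L(\mu^{\IIA})/\R}
  \\
  & b\R & \cyc{\IIA}\ar[l]^-{c_2}\ar[uu]_-{\phi_T}^-{\simeq}
}
\]
Here $\CE(b\R)$ has one closed generator of degree $2$, so that maps to $b\R$ are $2$-cocycles.
\end{theorem}

\begin{proof}
{\bf (i)} By Propositions \ref{Split} and \ref{Bianchi},
$d\mu_{F1}^X=dh+c^Xc^{X'}=0$, and for $p$ of type $X$
\[
\begin{aligned}
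  d\mu_{Dp}
  &=(dw_p-c^Xw_{p-1})+e^9\,dw_{p-1}\\
  &=h\,w_{p-2}+e^9\big(h\,w_{p-3}+c^{X'}w_{p-2}\big)\\
  &=\big(h+e^9c^{X'}\big)\big(w_{p-2}-e^9w_{p-3}\big)
   \;=\;\mu_{F1}^X\,\mu_{D(p-2)}\,.
\end{aligned}
\]

{\bf (ii)} By Proposition \ref{Split} and Definition \ref{Red}, the reduction of $\mu^X$ is
\[
  c_2\mapsto c^X\,,\qquad \tilde c_2\mapsto c^{X'}\,,\qquad h_3\mapsto h\,,\qquad
  \omega_n\mapsto w_{n-2}\quad\text{for all }n\in\mathbb Z\,.
\]
This takes the equations \eqref{Cyc} to those of Proposition \ref{Bianchi}, so it is a
homomorphism. The first assignment says that the two triangles through $b\R$ commute.
Replacing $X$ by $X'$ exchanges the images of $c_2$ and $\tilde c_2$ and changes
nothing else. That is,
$\mathfrak L(\mu^{\IIB})/\R=\phi_T\circ\big(\mathfrak L(\mu^{\IIA})/\R\big)$.
\end{proof}

\begin{remark}[The top degrees]
Part (i) holds for all integers $p$, so it includes
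\[
  d\mu_{D10}=\mu_{F1}^{\IIA}\,\mu_{D8}\,,\qquad \mu_{F1}^{\IIB}\,\mu_{D9}=0\,.
\]
The proof of \cite[Prop. 4.8]{FSS} treats the first of these as a consequence of the
absence of bosonic $11$-forms. However, the two equations have only nine and ten vielbein
factors, respectively, so they do need an argument. Here they need no separate one.
\end{remark}

\begin{remark}[Other dimensions]
The number $8$ entered the proofs only in Lemma \ref{ThreeSpinors}, where the number of
spacelike $\gamma$'s had to equal the dimension of each eigenspace of $\gamma_0$.
The same equality holds for the real matrices $\gamma_0,\dots,\gamma_m$ on
$\mathbb K\oplus\mathbb K$ built from any normed division algebra $\mathbb K$ of dimension $m$.
With $\psi=(x,iy)$ and the definitions above copied, Theorem \ref{Main} therefore also holds
for the resulting algebras in dimensions $m+2=3,4,6$, reduced to dimension $m+1$.
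\end{remark}

\end{document}
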